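\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{geometry}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\scshape}{\thesection .}{1em}{}
\titleformat{\subsection}{\normalfont\scshape}{\thesubsection .}{1em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand\I{\mathscr{I}}
\newcommand\E{\mathscr{E}}
\newcommand\Q{\mathscr{Q}}
\renewcommand\O{\mathscr{O}}
\renewcommand\P{\mathbf{P}}
\newcommand\lto{\longrightarrow}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\title{The infinitesimal Eisenbud--Harris problem\\ for curves of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
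\maketitle

\section{Introduction}

Let $\Gamma$ be a set of at least $2d+3$ points on a smooth, nonspecial, linearly normal curve $C\subset\P^r$ of degree $d$. Rathmann proved that, if the genus is at most $r-3$, a deformation of $\Gamma$ which preserves the number of quadrics through $\Gamma$ must take $C$ along. We prove this, for the same number of points, on general curves of genus up to $\binom{r-5}{2}$. If the points are general as well, we find the exact range of genera, which ends at $\binom{r-2}{2}+1$.

\bigskip
The problem comes from Castelnuovo theory. Suppose that a general hyperplane section $\Gamma\subset\P^r$ of a nondegenerate integral curve has $n\ge 2r+3+2\alpha$ points and imposes $2r+1+\alpha$ conditions on quadrics, with $\alpha\le r-3$. The conjecture of Eisenbud and Harris, in its version for points, predicts that $\Gamma$ lies on a curve $C$ of degree at most $r+\alpha$. The case $\alpha=0$ is Castelnuovo's lemma; see \cite{Harris} for $\alpha=1$, \cite{Petra} for $\alpha=2,3$, and \cite{EGH} for conjectures concerning larger $\alpha$. Rathmann \cite[1.3]{Rath} asked whether, in this situation, all deformations of $\Gamma$ come from deformations of $C$.

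We use his setting, but put no upper bound on $\alpha$. Let $H(\alpha)$ be the open subscheme of the Hilbert scheme parametrizing smooth, irreducible, nondegenerate, linearly normal curves $C\subset\P^r$ of genus $\alpha$ and degree $r+\alpha$. Let $H(n,\alpha)$ be the variety of pairs $(C,\Gamma)$, where $\Gamma$ consists of $n$ distinct points of $C$. Both are smooth and irreducible. Inside the variety of all sets of $n$ distinct points of $\P^r$, let $P(n,\alpha)$ be the determinantal scheme on which
\begin{equation}\label{rank}
H^0\O_{\P^r}(2)\lto H^0\O_\Gamma(2)\quad\text{has rank at most }2r+1+\alpha.
\end{equation}
Forgetting the curve gives $F(n,\alpha)\colon H(n,\alpha)\lto P(n,\alpha)$.

Rathmann's main theorem \cite[1.4]{Rath} says that $F(n,\alpha)$ is an open immersion if $\alpha\le r-3$ and $n\ge 2r+3+2\alpha$, and also if $\alpha=r-2$ and $n\ge 4r+1$. For general $\Gamma$ and $\alpha\le r-2$ he obtains a local isomorphism once $n\ge 2r+5+\alpha$ \cite[1.5]{Rath}. There are related results of Kleppe \cite{Kleppe}, in which the whole Hilbert function of $\Gamma$ is kept fixed and agrees with that of $C$ up to a sufficiently high degree.

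From $\alpha=r-1$ on, $P(n,\alpha)$ contains all sets of $n$ points on rational normal surface scrolls, and some curves have to be excluded (\ref{ex}). For a general curve, however, the theorem holds in a range which is quadratic in $r$.

\begin{theorem}\label{thmA}
Let $r\ge 7$ and $0\le\alpha\le\binom{r-5}{2}$. There is a dense open set $U\subset H(\alpha)$ such that, for every $n\ge 2r+3+2\alpha$, the map $F(n,\alpha)$ takes the variety of all pairs $(C,\Gamma)$ with $C\in U$ isomorphically onto a dense open subset of a component of $P(n,\alpha)$.
\end{theorem}

\begin{theorem}\label{thmB}
For $r\ge 4$ and $\alpha\ge0$ the following are equivalent.
\begin{itemize}
\item[\textup{(i)}] $\alpha\le\binom{r-2}{2}+1$.
\item[\textup{(ii)}] For every $n\ge 2r+3+2\alpha$, the map $F(n,\alpha)$ is an open immersion on a dense open subset of $H(n,\alpha)$.
\item[\textup{(iii)}] For $n=2r+3+2\alpha$, the image of $F(n,\alpha)$ is dense in a component of $P(n,\alpha)$.
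\end{itemize}
\end{theorem}

Further inside this range, fewer general points suffice.

\begin{theorem}\label{thmC}
Let $r\ge4$ and $1\le\alpha\le\binom{r-2}{2}$, and let $m\le r-2$ be the largest integer with $\alpha\le\binom{r-m}{2}$. Let $n=2r+3+\alpha+f$ with $f\ge0$.
\begin{itemize}
\item[\textup{(i)}] If $f\ge 2\lceil\alpha/m\rceil$, then $F(n,\alpha)$ is an open immersion on a dense open subset.
\item[\textup{(ii)}] If the image of $F(n,\alpha)$ is dense in a component of $P(n,\alpha)$, then
\[
f\ \ge\ \frac{(r-3)\alpha}{\binom{r-1}{2}-\alpha}\ \ge\ \frac{\alpha}{m}.
\]
\end{itemize}
\end{theorem}

For $\alpha\le r-3$ we can remove all smoothness assumptions.

\begin{theorem}\label{thmD}
Let $C\subset\P^r$, $r\ge4$, be a nondegenerate integral curve of arithmetic genus $\alpha\le r-3$ and degree $r+\alpha$, and let $\Gamma\subset C$ be any subscheme of finite length $n\ge 2r+3+2\alpha$. Every deformation of $\Gamma$ over a local Artin algebra which satisfies \textup{(\ref{rank})} lies on a unique deformation of $C$ in $\P^r$.
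\end{theorem}

Linear normality cannot be removed: Rathmann's question has a negative answer for a smooth rational curve with a trisecant line (\ref{tri}).

In (\ref{thmA}) nothing is assumed about the position of the points, and the bound on $n$ is sharp for every $\alpha$, see (\ref{ex}). By (\ref{thmB}), the bound on $\alpha$ is optimal up to a term linear in $r$. We do not know the largest $\alpha$ for which (\ref{thmA}) holds. Likewise, (\ref{thmC}) determines the smallest $f$ only up to a factor of two, although the two bounds are asymptotically equal when $\alpha/r\to\infty$ and $\alpha/r^2\to0$.

\bigskip
As in \cite{Rath}, the problem is governed by the bundle $P_C$ whose fibre at $x$ consists of the quadrics through $C$ which are singular at $x$. For (\ref{thmA}) we must show that $P_C$ has no quotient line bundle of degree below $-2$. Instead of proving a vanishing theorem on $C\times C\times C$, we specialize $C$ to a rational normal curve with $\alpha$ secant lines. Degenerations of this kind are familiar from postulation problems, see \cite{BE}. The bundle becomes a twist of a trivial bundle on the rational normal curve, and each secant line on which a quotient is negative imposes conditions at two points. We show that $k$ such lines raise the degree of the quotient on the rational normal curve by at least $k$.

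\section*{Notations and conventions}

The ground field $K$ is algebraically closed, of any characteristic, and $r\ge4$. Curves are projective, reduced and connected. We put
\[
g=\alpha,\qquad d=r+g,\qquad \rho=\tbinom{r-1}{2}-g.
\]
Over a ring, (\ref{rank}) means that the minors of size $2r+2+\alpha$ vanish. For $X\subset\P^r$ we write $I_X=H^0\I_X(2)$, $N_X^\vee=\I_X/\I_X^2$ and
\[
P_X=\Ker\big(I_X\otimes\O_X\lto N_X^\vee(2)\big).
\]

A curve $X$ of degree $d$ and arithmetic genus $g$ is \emph{admissible} if this map is surjective and $H^1\O_X(1)=H^1\I_X(2)=0$. Such a curve imposes $2r+1+g$ conditions on quadrics. By Nakayama's lemma it is an open and closed subscheme of the scheme defined by $I_X$. Admissibility is an open condition in flat families. In a family of smooth or nodal admissible curves, the sheaves $P_X$ form a vector bundle of rank $\rho$.

A nodal curve $X\subset\P^r$ embedded by a complete linear system with $H^1\O_X(1)=0$ has a smoothing in $\P^r$ over $K[[t]]$ with linearly normal generic fibre. Indeed, one smooths the abstract curve, extends $\O_X(1)$ and lifts its sections. Every line bundle on $X$ extends to the smoothing.

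\section{Deforming the curve with the points}

The following criterion extends the first order computation of \cite[2.1]{Rath} to all orders and to singular curves.

\begin{proposition}\label{crit}
Let $C$ be an admissible integral curve, $\Gamma\subset C$ a finite subscheme and $\eta=\I_{\Gamma/C}(2)$. Assume that
\begin{equation}\label{van}
H^0\eta=0,\qquad \Hom(P_C,\eta)=0.
\end{equation}
Then every deformation $\Gamma_A$ over a local Artin $K$-algebra $(A,\mathfrak m)$ with residue field $K$ which satisfies \textup{(\ref{rank})} lies on a unique flat deformation $C_A\subset\P^r_A$ of $C$.
\end{proposition}

\begin{proof}
We have $I_\Gamma=I_C$, so the map in (\ref{rank}) has rank exactly $2r+1+g$ modulo $\mathfrak m$. Its kernel $I_A$ is therefore a free direct summand lifting $I_C$. Let $C_A$ be the part of the scheme defined by $I_A$ which is supported on $C$. It contains $\Gamma_A$.

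If $C'_A\supset\Gamma_A$ is a flat deformation of $C$, then all quadrics through $C$ lift to $C'_A$, because $H^1\I_C(2)=0$. By Nakayama's lemma the lifts generate $I_A$, and they generate the ideal of $C'_A$ along $C$. Hence $C'_A=C_A$.

It remains to prove that $C_A$ is flat. We use induction on the length of $A$. Choose $0\ne\epsilon\in\mathfrak m$ with $\epsilon\mathfrak m=0$, and assume flatness over $A'=A/(\epsilon)$. Let $Q_j$ be a basis of $I_C$, with lifts $\hat Q_j\in I_A$, and let $\mathscr S\subset I_C\otimes\O_{\P^r}$ be the sheaf of relations among the $Q_j$. Near a point of $C$, a relation $(u_j)$ lifts to a relation over $A'$. Thus
\[
\textstyle\sum \hat u_j\hat Q_j=\epsilon w
\]
for suitable lifts $\hat u_j$ and a local section $w$ of $\O_{\P^r}(2)$. By flatness over $A'$, two choices of $(\hat u_j)$ differ by an $\mathfrak m$-linear combination of lifted relations plus a multiple of $\epsilon$. So $w|_C$ depends only on $(u_j)$, and we obtain a homomorphism $o\colon\mathscr S\to\O_C(2)$. If $o=0$, all relations lift to $A$, and $C_A$ is flat.

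The natural map $\mathscr S\to P_C$ is onto, since the $Q_j$ generate $\I_C$ along $C$. At a smooth point of $C$ its kernel is generated by $\I_C\mathscr S$ and the Koszul relations, and $o$ kills both. As $\O_C(2)$ is torsion free, $o$ factors through $P_C$. Finally, $\epsilon w$ vanishes on the flat scheme $\Gamma_A$, so $w$ vanishes on $\Gamma$. Hence $o\in\Hom(P_C,\eta)=0$.
\end{proof}

\begin{corollary}\label{open}
The pairs $(C,\Gamma)\in H(n,\alpha)$ for which $C$ is admissible and \textup{(\ref{van})} holds form an open set, on which $F(n,\alpha)$ is an open immersion.
\end{corollary}

\begin{proof}
The set is open by semicontinuity, and $F(n,\alpha)$ is \'etale on it by (\ref{crit}). It is also injective there, because $C$ is the connected component through $\Gamma$ of the scheme defined by $I_\Gamma$.
\end{proof}

If this open set is nonempty, its image is open and irreducible, hence dense in a component. A dimension count gives a restriction in the other direction.

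\begin{proposition}\label{count}
Let $n=2r+3+g+f$ with $f\ge0$, and suppose that $g\le\binom r2$ or $f\ge g$. If the image of $F(n,g)$ is dense in a component of $P(n,g)$, then $f\rho\ge(r-3)g$.
\end{proposition}

\begin{proof}
We have $\dim H(n,g)=n+\chi(N_C)=n+r^2+2r-3+4g$. If $g\le\binom r2$, every component of the determinantal scheme $P(n,g)$ has dimension at least
\[
nr-\big(\tbinom r2-g\big)(f+2)=\dim H(n,g)+(r-3)g-f\rho .
\]
If $g>\binom r2$, the condition (\ref{rank}) is empty. For $f\ge g$ we then have
\[
nr-\dim H(n,g)=r(r-1)+(r-5)g+(r-1)f>0,
\]
so the image is not dense.
\end{proof}

\section{A rational normal curve with secant lines}

In this section $g\le\binom{r-2}{2}+1$. Let $R\cong\P^1$ be the rational normal curve parametrized by $\nu(x)=(1,x,\dots,x^r)$. Choose general $a_1,b_1,\dots,a_g,b_g\in K$, let $\ell_i$ be the line through $\nu(a_i)$ and $\nu(b_i)$, and put
\[
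X=R\cup\ell_1\cup\dots\cup\ell_g .
\]
This is a nodal curve of degree $d$ and genus $g$. The kernel of $\O_X(1)\to\O_R(1)$ is $\bigoplus\O_{\ell_i}(-1)$, so $X$ is linearly normal and $H^1\O_X(1)=0$. We identify the nodes with the numbers $a_i,b_i$, and write $\bar c$ for the other node on the line through the node $c$.

We need the classical description of the quadrics through $R$ as plane curves. Let $S_k$ be the space of symmetric polynomials $G(u,v)$ of degree at most $k$ in each variable. These are the forms of degree $k$ on the plane $\operatorname{Sym}^2\P^1$. Let $V_m$ be the space of polynomials in $u$ of degree less than $m$. The formula
\[
[h,h']=\frac{h(u)h'(v)-h(v)h'(u)}{u-v}
\]
defines an isomorphism $\wedge^2V_m\cong S_{m-2}$. Let $\tilde Q(p,p')=Q(p+p')-Q(p)-Q(p')$ be the polar form of a quadric $Q$. Identify $V_{r+1}$ with the linear forms on $\P^r$. The space $I_R$ has dimension $\binom r2$ and is spanned by the quadrics $(uh)\cdot h'-h\cdot(uh')$ with $h,h'\in V_r$, whose polar forms take the values $(u-v)^2[h,h']$ at $(\nu(u),\nu(v))$. Hence
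\[
\tilde Q\big(\nu(u),\nu(v)\big)=(u-v)^2G(u,v)
\]
defines an isomorphism $Q\mapsto G$ from $I_R$ to $S_{r-2}$. The quadric $Q$ contains $\ell_i$ if and only if $G(a_i,b_i)=0$. It is singular at $\nu(x)$ if and only if $G$ is divisible by
\[
\Lambda_x=(u-x)(v-x)\in S_1 .
\]
For $x=\infty$ we take $\Lambda_x$ to be the equation of the line at infinity.

The pairs $z_i=\{a_i,b_i\}$ form a set $Z$ of $g$ general points of the plane. Let $J_k\subset S_k$ be the space of forms vanishing on $Z$, so that $I_X=J_{r-2}$. Put $J=J_{r-3}$, and for a node $c$ let $J(c)\subset J$ be the subspace of forms divisible by $\Lambda_c$. Note that $\dim J=\rho$.

\begin{proposition}\label{struct}
The curve $X$ is admissible. Moreover:
\begin{itemize}
\item[\textup{(i)}] $P_X|_R\cong J\otimes\O_{\P^1}(-2)$, the fibre at $x$ being $\Lambda_xJ$.
\item[\textup{(ii)}] $P_X|_{\ell_i}\cong\O^{\rho-r+3}\oplus\O(-1)^{r-3}$. At a node $c$ of $\ell_i$, the fibre of the trivial summand corresponds under \textup{(i)} to $J(\bar c)$.
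\end{itemize}
\end{proposition}

\begin{proof}
Since $\dim I_X=\binom r2-g$, we have $H^1\I_X(2)=0$. If $x\in R$ is not a node, the quadrics in $I_X$ which are singular at $x$ form the space $\Lambda_xJ$. It has codimension $r-1$, so $I_X$ generates $N_X^\vee(2)$ at $x$.

Fix one of the lines and drop the index $i$. For $G\in J_{r-2}$ write
\[
G(a,v)=(v-b)\varphi_a(v),\qquad G(b,v)=(v-a)\varphi_b(v),
\]
with $\varphi_a,\varphi_b$ of degree at most $r-3$. The kernel $T$ of $G\mapsto(\varphi_a,\varphi_b)$ consists of the products of $\Lambda_a\Lambda_b$ with forms of degree $r-4$ through $Z-\{z\}$. Thus $\dim T=\binom{r-2}{2}-(g-1)=\rho-r+3$. So $T$ has codimension $2(r-2)$, and every pair $(\varphi_a,\varphi_b)$ occurs. For $p=s\nu(a)+t\nu(b)$ we have
\begin{equation}\label{polar}
\tilde Q\big(p,\nu(v)\big)=(v-a)(v-b)\big(s(v-a)\varphi_a+t(v-b)\varphi_b\big).
\end{equation}
If $st\ne0$, the last factor runs through all polynomials of degree at most $r-2$. Hence $I_X$ generates $N^\vee_X(2)$ at $p$.

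At the node $a$, the differentials (\ref{polar}) span a space of dimension $r-2$. Take $Q$ with $\varphi_a=0$ and $\varphi_b(a)\ne0$. It is singular at the node, but it does not contain the tangent plane of $X$ there, since $\tilde Q(\nu(b),\nu'(a))=(a-b)^2\varphi_b(a)$. The elements of $\mathfrak m_a\I_X$ vanish to order three on that plane, so $Q$ is nonzero in the fibre of $N_X^\vee(2)$. This gives the missing generator. The same applies at $b$, and $X$ is admissible.

The restriction of $P_X$ to a component is a subbundle of $I_X\otimes\O$, so it is determined by its general fibre. As $\Lambda_x$ is quadratic in $x$ and never zero, (i) follows. On $\ell$ the bundle contains $T\otimes\O$. By (\ref{polar}), the quotient consists of the pairs
\[
(\varphi_a,\varphi_b)=\big(t(v-b)w,\,-s(v-a)w\big),\qquad \deg w\le r-4,
\]
so it is $\O(-1)^{r-3}$, and the extension splits. Finally $T=\Lambda_aJ(b)=\Lambda_bJ(a)$.
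\end{proof}

A map from $P_X|_{\ell_i}$ to $\O(-1)$ kills the trivial summand. We therefore study maps on $R$ which kill $J(\bar c)$ at certain nodes $c$. For a set $\Sigma$ of nodes and $m\ge2$, define a bundle of rank $m$ on $\P^1$ by
\[
\E(m,\Sigma)=\Ker\Big(V_m\otimes\O_{\P^1}\lto\bigoplus_{c\in\Sigma}K_c\Big),
\]
where the map at the point $c$ is $h\mapsto h(\bar c)$. Write $\E(m,\Sigma)=\bigoplus\O(-e_i)$ with $e_1\ge e_2\ge\dots\ge e_m$.

\begin{lemma}\label{test}
Let $2\le m\le r-2$ and $g\le\binom{r-m}{2}$. Let $\psi\colon J\otimes\O_{\P^1}\to\O_{\P^1}(j)$ be a map such that $\psi(c)$ kills $J(\bar c)$ for all $c\in\Sigma$. If $j+e_1+e_2<|\Sigma|$, then $\psi=0$.
\end{lemma}

\begin{proof}
Consider the map
\[
\mu\colon J_{r-m-1}\otimes\wedge^2\E(m,\Sigma)\lto J\otimes\O_{\P^1},\qquad G\otimes(h\wedge h')\longmapsto G\cdot[h,h'].
\]
The set $Z$ imposes independent conditions in degree $r-m-2$, so its ideal sheaf is $(r-m-1)$-regular. Hence $J_{r-m-1}S_{m-2}=J$, and $\mu$ is generically surjective.

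If $h(\bar c)=h'(\bar c)=0$, then $\Lambda_{\bar c}$ divides $[h,h']$. So the image of $\mu$ at $c\in\Sigma$ lies in $J(\bar c)$, and $\psi\mu$ factors through $\O(j-|\Sigma|)$. Every summand of $\wedge^2\E(m,\Sigma)$ has degree at least $-e_1-e_2>j-|\Sigma|$. Thus $\psi\mu=0$, and $\psi=0$.
\end{proof}

To bound the $e_i$, observe that for $q\ge1$ the number
\begin{equation}\label{defect}
h^1\big(\E(m,\Sigma)(q-1)\big)=\textstyle\sum_i\max(0,e_i-q)
\end{equation}
is the failure of the points $(\bar c,c)$, $c\in\Sigma$, to impose independent conditions on the polynomials $h(u,x)$ with $\deg_uh<m$ and $\deg_xh<q$.

\begin{lemma}\label{five}
If $m=5$ and $\Sigma$ consists of both nodes on each of $k\ge2$ lines, then $e_1+e_2\le k$.
\end{lemma}

\begin{proof}
The points in question are $k$ general pairs $(a_i,b_i),(b_i,a_i)$. Let first $k=2q$. We show that they impose independent conditions, so that $e_1\le q$. By semicontinuity, we may take the $\{a_i,b_i\}$ to be the edges of a simple graph whose vertices are distinct elements of $K$.

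For $q\ge5$, use the graph on $\mathbf Z/q$ in which $i$ is joined to $i\pm1$ and $i\pm2$. The points then lie on $q$ lines $x=\mathrm{const}$, four on each. For $q=1,2,3,4$ use, respectively, two disjoint edges, a cycle of length four, the complete graph on four vertices, and eight edges of the complete graph on five vertices. The points then lie on at most five lines $u=\mathrm{const}$, at most $q$ on each. In both cases Lagrange interpolation gives independence.

Now let $k=2q+1$. The first $4q$ points impose independent conditions on a space of dimension $5q$, and the general point $(a_k,b_k)$ imposes one more. So (\ref{defect}) is at most $1$, and $e_1+e_2\le 2q+1$.
\end{proof}

\begin{proposition}\label{quot}
Let $r\ge7$ and $g\le\binom{r-5}{2}$. If a quotient sheaf $\Q$ of $P_X$ has rank one on every component of $X$, then $\chi(\Q)\ge-1-g$.
\end{proposition}

\begin{proof}
Dividing by the torsion does not increase $\chi$, so assume that $\Q$ is torsion free. Let $\Q_R$ and $\Q_i$ be its restrictions to $R$ and $\ell_i$, modulo torsion. Then $\Q$ embeds into $\Q_R\oplus\bigoplus\Q_i$. The cokernel has length one at each node where $\Q$ is invertible, and is zero elsewhere.

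By (\ref{struct}) we have $\deg\Q_i\ge-1$, and $\Q_R=\O_{\P^1}(j-2)$ is given by a surjection $\psi\colon J\otimes\O\to\O(j)$ with $j\ge0$. Call $\ell_i$ \emph{negative} if $\deg\Q_i=-1$ and $\Q$ is invertible at both of its nodes. A line together with its nodes contributes $-2$ to $\chi(\Q)$ if it is negative, and at least $-1$ otherwise. If there are $k$ negative lines, we get
\[
\chi(\Q)\ge j-1-g-k .
\]
So we must show that $j\ge k$, which is clear for $k=0$.

Let $\Sigma$ be the set of nodes on negative lines. At $c\in\Sigma$ the quotients $\Q_R$ and $\Q_i$ have the same fibre. Hence $\psi(c)$ kills $J(\bar c)$, by (\ref{struct})(ii). If $k\ge2$, then (\ref{test}) with $m=5$ and (\ref{five}) give $j\ge 2k-e_1-e_2\ge k$.

If $k=1$ and $j=0$, then $\psi$ is constant and kills $J(a)+J(b)$, where $\Sigma=\{a,b\}$. Dividing by $\Lambda_a$, $\Lambda_b$ and $\Lambda_a\Lambda_b$ identifies $J(a)$, $J(b)$ and their intersection with the spaces of forms of degrees $r-4$, $r-4$ and $r-5$ through the other $g-1$ points of $Z$. Therefore
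\[
\dim\big(J(a)+J(b)\big)=2\tbinom{r-2}{2}-\tbinom{r-3}{2}-(g-1)=\rho .
\]
This forces $\psi=0$, a contradiction.
\end{proof}

\section{Conclusion of the proofs for general curves}

\begin{theorem}\label{main}
Let $r\ge7$ and $g\le\binom{r-5}{2}$. The admissible curves $C\in H(g)$ such that $\Hom(P_C,\eta)=0$ for every line bundle $\eta$ of degree at most $-3$ form a dense open set $U$.
\end{theorem}

\begin{proof}
It suffices to test line bundles of degree $-3$. The relative Picard scheme of that degree is proper, so $U$ is open. We show that it contains the geometric generic fibre $C$ of a smoothing of $X$. By (\ref{struct}), $C$ is admissible.

Suppose that $P_C$ has a quotient line bundle of degree at most $-3$. After a finite extension of the base, this quotient extends to a flat quotient on the whole family. Its special fibre $\Q$ is a quotient of $P_X$ with $\chi(\Q)\le-2-g$. At the generic point of a component of $X$, the local ring of the family is a discrete valuation ring, over which the flat quotient is free of rank one. So $\Q$ has rank one on every component, contrary to (\ref{quot}).
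\end{proof}

\begin{proof}[Proof of \textup{(\ref{thmA})}]
For $C\in U$, the line bundle $\eta=\O_C(2)(-\Gamma)$ has degree $2d-n\le-3$. Hence (\ref{van}) holds, and (\ref{open}) applies.
\end{proof}

\begin{proposition}\label{generic}
Let $g\le\binom{r-2}{2}+1$ and $n=2r+3+g+f$. Suppose that $f\ge g$, or that $f\ge2\lceil g/m\rceil$ for some $m$ with $2\le m\le r-2$ and $g\le\binom{r-m}{2}$. Then the open set in \textup{(\ref{open})} is nonempty.
\end{proposition}

\begin{proof}
Take the line bundles $\O_{\P^1}(2g-3-f)$ on $R$ and $\O(-1)$ on each $\ell_i$, and trivialize their fibres at the nodes. Gluing them by $1$ at the $b_i$ and by $\lambda\ne0$ at the $a_i$ gives a line bundle $\eta_\lambda$ on $X$ of degree $g-3-f=2d-n$. A map $P_X\to\eta_\lambda$ consists of maps
\[
\psi\colon J\otimes\O_{\P^1}\to\O_{\P^1}(2g-1-f),\qquad \tau_i\colon P_X|_{\ell_i}\to\O(-1)
\]
subject to the linear equations
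\[
\psi(b_i)=\tau_i(b_i),\qquad \psi(a_i)=\lambda\,\tau_i(a_i).
\]
These equations also make sense for $\lambda=0$, and we claim that they then have only the zero solution.

Indeed, in that case $\psi=\psi'\prod(x-a_i)$, where $\psi'$ has degree $j=g-1-f$ and $\psi'(b_i)$ kills $J(a_i)$. If $f\ge g$, then $\psi'=0$. Otherwise take $\Sigma=\{b_1,\dots,b_g\}$. The points $(a_i,b_i)$ are general, so (\ref{defect}) vanishes for $q=\lceil g/m\rceil$. Thus $e_1+e_2\le f$, and $\psi'=0$ by (\ref{test}). In both cases $\tau_i(b_i)=0$, which implies $\tau_i=0$ by (\ref{struct})(ii).

Consequently $\Hom(P_X,\eta_\lambda)=0$ for general $\lambda$. Extending $\eta_\lambda$ to a smoothing, we see that a general point $(C,\eta)$ of the relative Picard scheme of degree $2d-n$ over $H(g)$ has $C$ admissible and $\Hom(P_C,\eta)=0$. It also has $H^0\eta=0$, because $\deg\eta<g$. Since $n\ge g$, a general such $\eta$ is of the form $\O_C(2)(-\Gamma)$.
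\end{proof}

\begin{proof}[Proof of \textup{(\ref{thmB})}]
By (\ref{generic}) with $f\ge g$ and (\ref{open}), (i) implies (ii). Clearly (ii) implies (iii). If (iii) holds and $g>0$, then (\ref{count}) with $f=g$ gives $\rho\ge r-3$, which is (i).
\end{proof}

\begin{proof}[Proof of \textup{(\ref{thmC})}]
Part (i) follows from (\ref{generic}) and (\ref{open}), and the first inequality of (ii) from (\ref{count}). The maximality of $m$ gives $g>\binom{r-m-1}{2}$. Since $m\ge2$, it follows that
\[
\rho\le\tfrac12m(2r-m-3)-1\le m(r-3),
\]
which is the second inequality.
\end{proof}

\begin{example}\label{ex}
In (\ref{thmA}) one can neither lower the bound on $n$ nor allow all curves.

1. Let $C$ be smooth and admissible with $\rho>0$, and let $x,y\in C$ be general. The functional $Q\mapsto\tilde Q(x,y)$ gives a nonzero map $P_C\to\O_C$, which vanishes at $x$ and $y$. Choose a reduced divisor $\Gamma$ in the very ample system $|\O_C(2)(x+y)|$. It has $n=2r+2+2g$ points, and $\eta=\O_C(-x-y)$ satisfies $H^0\eta=0$ and $\Hom(P_C,\eta)\ne0$.

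As in \cite[2.1]{Rath}, a first order motion of $\Gamma$ is tangent to $P(n,g)$ if and only if its normal component lies in the kernel of $H^0(N_C|_\Gamma)\to I_C^\vee\otimes H^1\eta$. Since $H^1N_C=0$, the cokernel of the differential of $F(n,g)$ is the kernel of $H^1N_C(-\Gamma)\to I_C^\vee\otimes H^1\eta$. The sequence
\[
0\lto N_C(-\Gamma)\lto I_C^\vee\otimes\eta\lto P_C^\vee\otimes\eta\lto0
\]
identifies this kernel with $\Hom(P_C,\eta)$. So $F(n,g)$ is not a local isomorphism at $(C,\Gamma)$.

2. Let $C\in H(g)$ be hyperelliptic with $g\ge r-1$. It lies on a rational normal surface scroll, which imposes $3r\le2r+1+g$ conditions on quadrics. Moving the points on the scroll shows that $P(n,g)$ has dimension at least $2n$ at any $\Gamma\subset C$. For large $n$ this exceeds $\dim H(n,g)$.
\end{example}

\section{On smoothness and linear normality, and an application}

\subsection{Singular curves}

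We prove (\ref{thmD}) by lifting pairs of hyperplanes from a hyperplane section to quadrics of rank at most four. This device, and the next lemma, go back to Saint-Donat \cite{SD}. We include a proof of the form we need.

\begin{lemma}\label{points}
Let $D\subset\P^e$ consist of $e+1+g$ points in linearly general position, with $0\le g\le e-1$. The quadrics through $D$ are spanned by the products $h_1h_2$ of linear forms such that $h_1$ vanishes at $e$ points of $D$ and $h_2$ at the others.
\end{lemma}

\begin{proof}
Let $\theta$ be a functional on quadrics which kills these products, viewed as a symmetric bilinear form on linear forms. For each $h_1$ as above, $\theta(h_1,\cdot)$ lies in the span of the remaining $g+1$ points. We must show that $\theta$ is a combination of evaluations at points of $D$.

Let $p_0,\dots,p_e\in D$ be the coordinate points for coordinates $x_0,\dots,x_e$, and put $D'=D-\{p_1,\dots,p_e\}$. The form $x_0$ vanishes at no point of $D'$. After subtracting evaluations at these points, we may therefore assume that $\theta(x_0,\cdot)=0$. For $i\ge1$ and $q\in D'$, some form $x_i-cx_0$ vanishes at $q$ and at all $p_j$ with $j\ne0,i$. Hence $\theta(x_i,\cdot)$ lies in the span of $p_i$ and $D'-\{q\}$, for every $q\in D'$. The $g+2$ points of $D'\cup\{p_i\}$ are independent, so $\theta(x_i,\cdot)$ is a multiple of $p_i$. Thus $\theta$ is a combination of evaluations at the $p_i$.
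\end{proof}

\begin{proof}[Proof of \textup{(\ref{thmD})}]
Put $L=\O_C(1)$. Since $d\ge2g+3$, the curve is nonspecial and linearly normal. By Fujita \cite{Fujita}, an integral curve embedded by a complete linear system of degree at least $2g+2$ is projectively normal, and its ideal is generated by quadrics. So $C$ is admissible. The sheaf $\eta=\I_{\Gamma/C}(2)$ is torsion free of rank one, with $\chi(\eta)\le-2-g$ and $H^0\eta=0$. By (\ref{crit}) it suffices to show that every $\psi\colon P_C\to\eta$ is zero.

A general hyperplane $\Pi$ meets $C$ in a set $D$ of $d$ distinct smooth points, which span $\Pi$. We claim:
\begin{itemize}
\item[(a)] $D$ is in linearly general position in $\Pi$;
\item[(b)] $H^0(\eta\otimes L(-D_1))=0$ for every subset $D_1\subset D$ of $r-2$ points.
\end{itemize}
For $g\le k\le r$, the pairs consisting of $k$ independent smooth points $D_1$ of $C$ and a hyperplane through them form an irreducible variety of dimension $r$. It dominates $\Pic^{d-k}C$ by $D_1\mapsto L(-D_1)$. So for general $\Pi$, the bundle $L(-D_1)$ is general for every independent subset $D_1\subset D$ of $k$ points. Moreover, the twist of a torsion free sheaf of rank one by a general line bundle of given degree has $h^0=\max(0,\chi)$: start in large degree and subtract general points. This proves (b), once (a) is known.

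For (a) take $k=r-1$. It is enough to show that a general line bundle $B$ of degree $g+1$ has no smooth base point $q$. Write $B=B_0(y+y')$, where $H^0B_0=H^1B_0=0$ and $y,y'$ are general. A base point $q$ gives a nonzero section of $\omega_C\otimes B_0^{-1}(q-y-y')$. But $h^0(\omega_C\otimes B_0^{-1}(q))\le1$, so each $q$ allows only finitely many pairs $(y,y')$. Hence a general pair allows no $q$, and (a) follows.

Now fix $x\in D$, and apply (\ref{points}) with $e=r-2$ to the projection of $D-\{x\}$ from $x$. It shows that the quadrics in $\Pi$ through $D$ which are singular at $x$ are spanned by products $h_1h_2|_\Pi$ of the following kind. There is a partition $D=D_1\cup D_2$ with $|D_1|=r-2$ and $x\in D_2$, such that the linear form $h_1$ vanishes on $D_1\cup\{x\}$ and the linear form $h_2$ vanishes on $D_2$.

Given such a product, put $M=L(-D_1)=\O_C(D_2)$. Let $s$ and $w_0$ be the canonical sections of $\O_C(D_1)$ and $M$, so that $sw_0$ is the equation of $\Pi$. Write $h_1=sw_1$ and $h_2=s'w_0$. By (a) there is $w_2\in H^0M$ with $w_2(x)\ne0$. Let $Q_0,Q_1,Q_2\in I_C$ be the signed minors of the matrix of linear forms
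\[
\begin{pmatrix} sw_0&sw_1&sw_2\\ s'w_0&s'w_1&s'w_2\end{pmatrix},
\]
and put $\sigma=\sum Q_i\otimes w_i\in I_C\otimes H^0M$. The identity $\sum(sw_i)Q_i=0$ shows that $s$ kills the image of $\sigma$ in $N_C^\vee(2)\otimes M$. Since $s$ vanishes only at smooth points, this image is zero. Thus $\sigma$ is a section of $P_C\otimes M$, and $\psi(\sigma)=0$ by (b).

The value of $\sigma$ at $x$ is $w_2(x)Q_2$, and $Q_2|_\Pi=-h_1h_2|_\Pi$. Restriction to $\Pi$ is injective on $I_C$, so the quadrics $Q_2$ obtained in this way span the fibre of $P_C$ at $x$. Therefore $\psi$ vanishes at the general point $x$, and $\psi=0$.
\end{proof}

\subsection{A curve which does not follow its points}

\begin{example}\label{tri}
Let $r\ge5$. Project a rational normal curve of degree $r+1$ from a general point of a trisecant plane. The image $C\subset\P^r$ is smooth, and a line $\ell$ meets it in a set $D$ of three points. The union $Y=C\cup\ell$ is a nonspecial, linearly normal nodal curve of degree $r+2$ and genus $2$.

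The curve $C$ imposes $2r+3$ conditions on quadrics. Indeed, $\Omega^1_{\P^r}(1)|_C\cong\O_{\P^1}(-1)^{r-1}\oplus\O_{\P^1}(-2)$, so the products of the linear forms with those vanishing on $\ell$ span $H^0\O_C(2)(-D)$, and $D$ imposes three further conditions. A nondegenerate surface imposes at least $3r$ conditions, so $C$ is a component of the intersection of the quadrics containing it.

Cut the cone over $C$ by a general cubic, and let $\Gamma$ be a general hyperplane section of the resulting curve. We may regard $\Gamma$ as a set of $n=3r+3\ge2r+7$ points of $C-D$. It satisfies the assumptions of \cite[1.3]{Rath} with $\alpha=2$.

Now extend $\Gamma$ to a family $\Gamma_t$ on a smoothing $Y_t$ of $Y$. This is a deformation inside $P(n,2)$. A deformation $C_t$ of $C$ through $\Gamma_t$ would lie on all quadrics through $Y_t$, by B\'ezout's theorem. On the generic fibre these quadrics cut out the irreducible curve $Y_t$, whose degree differs from that of $C_t$. So no such $C_t$ exists.
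\end{example}

\subsection{Multiplication into the conormal bundle}

By Serre duality, (\ref{main}) extends \cite[3.1(iv)]{Rath} to general curves of large genus.

\begin{corollary}
Let $r\ge7$, $g\le\binom{r-5}{2}$ and $C\in U$. For every line bundle $B$ of degree at least $2g+1$, the map
\[
H^0\I_C(2)\otimes H^0B\lto H^0\big(N_C^\vee(2)\otimes B\big)
\]
is surjective. In particular, $H^1\I_C^2(k)=0$ for all $k\ge4$.
\end{corollary}

\begin{proof}
The group $H^1(P_C\otimes B)$ is dual to $\Hom(P_C,\omega_C\otimes B^{-1})=0$. For $k\ge4$ we may take $B=\O_C(k-2)$, and we find that $H^0\I_C(k)\to H^0N_C^\vee(k)$ is onto. Finally $H^1\I_C(k)=0$, because the ideal sheaf of an admissible curve is $3$-regular.
\end{proof}

\end{document}
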